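\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs,array,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\off}{\mathrm{off}}
\newcommand{\pin}{\mathrm{pin}}
\newcommand{\app}{\mathrm{app}}
\newcommand{\free}{\mathrm{free}}
\newcommand{\bal}{\mathrm{bal}}

\title[Resolution of Leinster's conjecture]
{A resolution of Leinster's conjecture on the sum of the orders of normal subgroups}
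\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite group $G$ is a Leinster group if
\[
 D(G)=\sum_{N\trianglelefteq G}|N|
\]
equals $2|G|$.  Cyclic Leinster groups correspond to perfect numbers.  We
prove Leinster's conjecture that there are infinitely many nonabelian
examples.  More generally, for every rational $\theta>1$, the number of groups
of order at most $x$ with $D(G)=\theta|G|$ grows faster than every power of
$x$, even among groups equal to their commutator subgroup.  The groups are
built from central products of Heisenberg groups extended by special linear
groups, for which $D(G)$ is a weighted count of subspaces of a vector space.
Graphs of linear maps with pairwise trivial intersections contribute
independently to this count.  A greedy algorithm and a $p$-adic correction
then steer it to an exact prescribed value.
\end{abstract}

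\maketitle

\section{Introduction}

For a finite group $G$, put
\[
 D(G)=\sum_{N\trianglelefteq G}|N|,\qquad \delta(G)=\frac{D(G)}{|G|}.
\]
If $G$ is cyclic of order $n$, then $D(G)$ is the divisor sum $\sigma(n)$.
Leinster \cite{Leinster} proposed the equation $\delta(G)=2$ as the analogue
for groups of the definition of a perfect number.  Its solutions are now
called \emph{Leinster groups} \cite{DeMedtsMaroti}.  In the last section of
his article he put forward the conjecture that infinitely many nonabelian
groups satisfy it.  We prove this in a strong form.

\begin{theorem}\label{thm:main}
Let $\theta>1$ be rational.  There is a constant $c_\theta>0$ such that, for
all sufficiently large $x$, there are at least
\[
 \exp\bigl(c_\theta(\log x)^{27/26}\bigr)
\]
pairwise nonisomorphic groups $G$ with
\[
 |G|\le x,\qquad G=[G,G],\qquad D(G)=\theta|G|.
\]
In particular, there are infinitely many nonabelian Leinster groups.
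\end{theorem}

\begin{remark}[Comparison with the integers]
Every nontrivial group has $\delta(G)>1$.  Thus the values of $\delta$ are
exactly the rationals $\theta\ge1$.  For cyclic groups the situation is very
different.  Some rationals, such as $5/4$, are not of the form
$\sigma(n)/n$.  Moreover, by a theorem of Wirsing \cite{Wirsing}, any one
value is taken by at most $\exp(O(\log x/\log\log x))$ integers $n\le x$.
\end{remark}

We obtain our groups as direct products of two factors, one built in
characteristic $3$ and one in characteristic $5$.  Each factor has
$D\equiv1$ modulo its characteristic, so neither could be a Leinster group
alone.  Almost all of the work goes into the following statement about a
single factor.  From now on \emph{perfect} has its usual meaning, $G=[G,G]$.

\begin{theorem}[One-prime theorem]\label{thm:oneprime}
Let $p\in\{3,5\}$, let $v$ be a positive integer prime to $p$, and let
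$1<\theta_-<\theta_+$.  There are positive integers $\ell,c,a_0$ with
$p\nmid c$, and constants $c_1,c_2>0$, such that the following holds.
Suppose that $a\ge a_0$ and $u$ are integers with
\[
 u\equiv c\pmod{p^\ell},\qquad
 \theta:=\frac{u}{vp^a}\in[\theta_-,\theta_+].
\]
Then there are at least $\exp(c_1a^{27/26})$ pairwise nonisomorphic perfect
groups $G$ with
\[
 \delta(G)=\theta,\qquad |G|\le\exp(c_2a),
\]
all of whose composition factors have the form $\Z/p\Z$ or $\SL_p(p^k)$.
\end{theorem}

The idea is to make $D(G)$ far more flexible than $|G|$.  We glue many
\emph{blocks} along subspaces of a common centre.  Moving a subspace changes
$D(G)$ and leaves $|G|$ fixed.  In terms of a large parameter $m$, a typical
movable block, called a \emph{switch}, adds $O(m^4)$ digits to $|G|$ but
controls about $m^6$ digits of $D(G)$.  This surplus lets the switches
determine all the digits that are not settled by a preliminary real
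approximation and a preliminary congruence.

Beyond textbook algebra, we quote only one result: if $G_1$ and $G_2$ have no
composition factor in common, then
\begin{equation}
 D(G_1\times G_2)=D(G_1)D(G_2)\label{eq:mult}
\end{equation}
\cite[Corollary~3.2]{Leinster}.  No information on the distribution of primes
is needed.  Several of our devices have precedents.  Producing many
nonisomorphic groups by varying subspaces of a centre goes back to Higman
\cite{Higman}, and to Holt \cite{Holt} for perfect groups.  The sum
\eqref{eq:Phi} is a relative of the support weight enumerators of coding
theory \cite{Britz}.  Prescribing a combinatorial count digit by digit is in
the spirit of Linek's work on independent sets \cite{Linek}.

Earlier work on Leinster groups concerns particular classes and examples.
Leinster showed that the abelian ones are the cyclic groups of perfect order,
and that the dihedral ones correspond to odd perfect numbers.  De Medts and
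Mar\'oti \cite{DeMedtsMaroti} developed the theory further, notably for groups
with cyclic Sylow subgroups.  Brunault \cite{MO} found an example of odd
order, and Baishya \cite{Baishya14,Baishya19} studied orders with few prime
factors.  Computer searches have produced thousands of examples; see the
account in \cite{PlescaTarnauceanu}.  Whether there are infinitely many
Leinster groups of any kind is recorded as unknown in \cite{Baishya19}, and we
know of no later solution.

Until Section~\ref{sec:twoprimes}, the prime $p\in\{3,5\}$ is fixed.  We write
$\lg$ for the logarithm to base $p$ and $\log$ for the natural logarithm, and
we set
\[
 \gamma=p^2+2p-1,\qquad \rho=\frac{p(p+3)}2.
\]
Subspaces, dimensions and linear maps are over $\F_p$ unless another field is
specified.  The parameters depend on one another as follows:
\[
 (p,v,\theta_-,\theta_+)\longrightarrow k_0\longrightarrow(\ell,c)
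 \longrightarrow a_0.
\]
Implied constants may depend on $p,v,\theta_-,\theta_+,k_0$, but not on $a$ or
$u$.  The integer $a$ is always assumed to be sufficiently large.  We make no
attempt to optimize exponents.

\section{Blocks and their central products}\label{sec:blocks}

Let $k\ge1$ and $q=p^k$.  The group $S=\SL_p(q)$ is simple, since $p\ge3$ and
$(p,q-1)=1$.  Let $U=\F_q^p$ be its natural module and $U^*$ the $\F_q$-dual.
Give $H=U\times U^*\times\F_q$ the multiplication
\[
 (x,f,z)(x',f',z')=(x+x',\,f+f',\,z+z'+f(x')).
\]
Then $S$ acts on $H$, fixing the last coordinate, and the commutator of
$(x,0,0)$ and $(0,f,0)$ is $(0,0,\pm f(x))$.  Put
\[
 X_k=H\rtimes S,\qquad Y_k=X_k/\F_q=(U\oplus U^*)\rtimes S,
\]
where $\F_q$ denotes the central subgroup $\{(0,0,z)\}$.

\begin{lemma}\label{lem:Y}
The normal subgroups of $Y_k$ are $1$, $U$, $U^*$, $U\oplus U^*$ and $Y_k$.
Each of them satisfies $[N,Y_k]=N$.  The group $Y_k$ has trivial centre, and
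$X_k$ is perfect.
\end{lemma}

\begin{proof}
The group $S$ is transitive on the nonzero elements of $U$ and of $U^*$, so
these are nontrivial irreducible $\F_pS$-modules.  They are not isomorphic,
because the stabilizer of a nonzero $x\in U$ fixes no nonzero $f\in U^*$.
Indeed, choose $y$ with $f(y)\ne0$, and a nonzero $g\in U^*$ vanishing at $x$
and $y$.  The transvection $w\mapsto w+g(w)y$ fixes $x$ and moves $f$.
Hence $U\oplus U^*$ has exactly four submodules.  A normal subgroup not
contained in $U\oplus U^*$ maps onto $S$, so it contains
$[U\oplus U^*,S]=U\oplus U^*$ and equals $Y_k$.  The remaining assertions
follow from this list and from $[H,H]=\F_q$.
\end{proof}

Write $s_k=|Y_k|$, $d_k=D(Y_k)$ and $t_k=d_k-1$.  By Lemma~\ref{lem:Y},
\begin{equation}
 s_k=q^\rho\prod_{i=2}^p(q^i-1),\qquad d_k=(1+q^p)^2+s_k,\qquad
 t_k\equiv2p^{pk}\pmod{p^{pk+1}}.\label{eq:sdt}
\end{equation}
Define $\varepsilon_k$ and $\omega_k$ by
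\[
 \lg d_k=\gamma k-\varepsilon_k,\qquad \omega_k=\log(d_k/s_k).
\]
The next lemma is a short calculation, carried out in
Appendix~\ref{app:algebra}.

\begin{lemma}\label{lem:numerics}
\begin{enumerate}[label=\textup{(\roman*)}]
\item For all sufficiently large $k$,
\[
 \tfrac12p^{-2k}\le\varepsilon_k\le p^{-2k},\qquad
 0<\omega_k\le p^{-7k},\qquad \omega_k\le p^{p^2}\omega_{k+1}.
\]
\item If $\kappa$ is a positive multiple of $\gamma!$, then
$\gcd(t_\kappa,t_{\kappa+1},\dots,t_{\kappa+\gamma})=p^{p\kappa}$.
\end{enumerate}
\end{lemma}

A \emph{configuration} consists of a vector space $V$ of finite dimension $R$
and a finite set of \emph{blocks} $b$.  Each block has a \emph{type}
$k(b)\ge1$ and a subspace $W_b\le V$ with
\begin{equation}
 1\le\operatorname{codim}W_b\le k(b).\label{eq:codim}
\end{equation}
We abbreviate $d_{k(b)}$ to $d_b$, and similarly for $s,t,\omega,X,Y$.  The
\emph{weight} of a set of blocks is the product of their numbers $d_b$.  We say
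that $b$ \emph{contains} a subspace $C\le V$ if $C\le W_b$.

Let $Z$ be the dual space of $V$, and let $A_b\le Z$ be the annihilator of
$W_b$.  By \eqref{eq:codim} we may choose a linear surjection
$\pi_b:\F_{p^{k(b)}}\to A_b$.  The \emph{group of the configuration} is
\[
 G=\Bigl(Z\times\prod_bX_b\Bigr)\Big/
 \Bigl\{\Bigl(-\sum_b\pi_b(z_b),\,(z_b)_b\Bigr):z_b\in\F_{p^{k(b)}}\Bigr\}.
\]
It contains $Z$ as a central subgroup, and $G/Z=\prod_bY_b$.  In particular
$|G|=p^R\prod_bs_b$ does not depend on the subspaces $W_b$, and the composition
factors of $G$ have the form required in Theorem~\ref{thm:oneprime}.

\begin{proposition}[Normal subgroup formula]\label{prop:formula}
We have
\begin{equation}
 D(G)=\sum_{Z_0\le Z}|Z_0|\prod_{b:\,A_b\le Z_0}d_b=p^R\Phi,
 \qquad\text{where}\quad
 \Phi=\sum_{C\le V}p^{-\dim C}\prod_{b:\,C\le W_b}d_b.\label{eq:Phi}
\end{equation}
If $\bigcap_bW_b=0$, then $G$ is perfect.  If two configurations on $V$ have
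isomorphic groups, then some element of $\GL(V)$ carries the set of subspaces
$\{W_b\}$ of the first onto that of the second.
\end{proposition}

\begin{proof}
Let $G_b$ be the image of $X_b$ in $G$.  These subgroups are normal, commute
with one another, and satisfy $G_b\cap Z=A_b$.

Let $N\trianglelefteq G$, put $Z_0=N\cap Z$, and let $N_b$ be the projection of
$NZ/Z$ to $Y_b$.  Since $NZ/Z$ contains $[N_b,Y_b]=N_b$, it equals
$\prod_bN_b$.  If $N_b\ne1$, then $N_b$ contains $U$ or $U^*$.  Taking
commutators of elements of $N$ above this module with elements of $G_b$ above
the other one, we find that $A_b\le Z_0$.

Whenever $A_b\le Z_0$, the image of $G_b$ in $G/Z_0$ is a copy of $Y_b$.  Its
commutator with $N/Z_0$ is the corresponding copy of $[N_b,Y_b]=N_b$.  So
$N/Z_0$ contains the product of these copies of the $N_b$, and comparison of
orders gives equality.  Thus $N$ is determined by $Z_0$ and the $N_b$.
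Conversely, take any $Z_0\le Z$ and any normal subgroups $N_b$ of $Y_b$ that
are trivial unless $A_b\le Z_0$.  The same description gives a normal subgroup
of $G$ of order $|Z_0|\prod_b|N_b|$.  This proves the first formula for
$D(G)$.  The second follows by letting $C$ be the annihilator of $Z_0$.

If $\bigcap_bW_b=0$, then the $A_b$ span $Z$, so $G$ is generated by the
perfect groups $G_b$.  Finally, $Z$ is the centre of $G$, and the minimal
normal subgroups of $G/Z$ are the modules $U,U^*$ of the various blocks.  The
preimage of either module of the block $b$ has commutator $A_b$ with $O_p(G)$.
Hence an isomorphism of groups carries one set $\{A_b\}$ onto the other.  The
last assertion follows by duality.
\end{proof}

To prove Theorem~\ref{thm:oneprime}, we must therefore make $\Phi$ equal to
\[
 \Phi^*=\theta\prod_bs_b.
\]
We shall often use the fact that $V$ has at most $p^{R^2}$ subspaces.

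\section{The configuration}\label{sec:config}

Let $k_0\ge p+1$ be a constant, large enough that
Lemma~\ref{lem:numerics}(i) holds for $k\ge k_0$ and that
$\sum_{k\ge k_0}\varepsilon_k\le1$.  One more condition on $k_0$ is imposed in
the proof of Lemma~\ref{lem:types}.  Put $\ell=pk_0+1$ and
\[
 m=\Bigl\lfloor\Bigl(\frac a{2\rho+1}\Bigr)^{1/52}\Bigr\rfloor,\qquad
 n=m^3,\qquad \kappa=\gamma!\,m^4,\qquad J=38.
\]
Let $h$ be the largest integer with $2^hk_0\le m^{52}$.

\subsection{A dense set of weights}

Let $h'=\lceil\log_2m^{10}\rceil$, and let $\cT$ be the following list of
types, with repetitions.  Its \emph{fine part} consists of $2\gamma p^{2k_0}$
copies of $k_0$ and $2p^2$ copies of each $k$ with $k_0<k\le n$.  Its
\emph{coarse part} consists of the pairs $(n,\,n+2^i)$ for $0\le i<h'$.  The
list has $O(n)$ entries, and their sum is $O(m^{10})$.

\begin{lemma}[Tuning]\label{lem:tuning}
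For every real $x\in[m^7,m^{10}]$, some sublist of $\cT$ satisfies
\[
 x-p^{-n}\le\sum\lg d_k\le x.
\]
\end{lemma}

\begin{proof}
Write $x-\frac12p^{-n}=\gamma K-y$, with $K\in\Z$ and $0\le y<\gamma$.  We have
$y\le2\gamma p^{2k_0}\varepsilon_{k_0}$ and
$\varepsilon_{k-1}\le2p^2\varepsilon_k$.  The greedy algorithm therefore finds
a sublist of the fine part with $y-p^{-2n}\le\sum\varepsilon_k\le y$.  The sum
$K'$ of its types is $O(m^6)$, so $0\le K-K'-h'n<2^{h'}$.  Using the binary
expansion of this integer, choose one member of each coarse pair so that all
the chosen types add up to $K$.  The coarse types contribute at most
$h'p^{-2n}$ to $\sum\varepsilon_k$.  Hence $\sum\lg d_k$ is within
$h'p^{-2n}\le\frac12p^{-n}$ of $x-\frac12p^{-n}$.
\end{proof}

\subsection{The space and the blocks}

Let $E=\F_{p^n}$, with a basis $e_1,\dots,e_n$ over $\F_p$.  Define the index
set
\[
 \cB=\{i:0\le i<h,\ 2^ik_0\ge m^4\}\cup\{\app,\free,\bal_1,\dots,\bal_5\},
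\]
where the last seven elements are formal symbols.  Take
\[
 V=V_0\oplus V_1\oplus\dots\oplus V_J.
\]
For $1\le j\le J$, the space $V_j$ has coordinates
\[
 x_j,\,x_j'\in E,\qquad y_{j,\beta}\in E\quad(\beta\in\cB),\qquad
 w_{j,\tau}\in\F_p\quad(\tau\in\cT).
\]
The space $V_0$ has coordinates
\[
 z_0,\dots,z_p\in\F_p,\qquad \sigma_0,\dots,\sigma_{h-1}\in\F_p,\qquad
 \xi,\,\xi'\in E,
\]
and fewer than $\rho$ further coordinates in $\F_p$, whose only purpose is to
arrange that $R=\dim V\equiv a\pmod\rho$.  Since $R=O(n\log m)$, we have
\begin{equation}
 R\le m^4.\label{eq:R}
\end{equation}
Write $V_{<j}=V_1\oplus\dots\oplus V_{j-1}$, so that $V_{<1}=0$.  Let $L_\beta$
be the subspace of $V$ on which $y_{j,\beta}=0$ for all $j$.

The blocks other than switches are listed below.
\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{>{\raggedright\arraybackslash}p{0.19\textwidth}
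 >{\raggedright\arraybackslash}p{0.28\textwidth}
 >{\raggedright\arraybackslash}p{0.12\textwidth}
 >{\raggedright\arraybackslash}p{0.29\textwidth}}
\toprule
name&number&type&conditions defining $W_b$\\
\midrule
pins of stage $j$&one for each $1\le i\le n$&$m^{11}$
 &$z_0=0$, $x_j\in\F_pe_i$\\
tuners of stage $j$&one for each $\tau\in\cT$&the entry $\tau$
 &$z_0=w_{j,\tau}=0$\\
scale blocks&one for each $0\le i<h$&$2^ik_0$
 &$\sigma_i=0$; in $L_i$ if $i\in\cB$\\
congruence blocks&$p-1$ for each $k_0\le k\le2\kappa$ and $1\le i\le p$&$k$
 &$z_0=\dots=z_{i-1}=0$; also $z_i=0$ if \emph{flipped}\\
approximators&see Lemma~\ref{lem:types}&at least $\ell$
 &$z_0=0$; in $L_\app$ if the type is at least $m^4$\\
ballast blocks&one for each $1\le i\le5$&see Lemma~\ref{lem:types}
 &$z_0=0$; in $L_{\bal_i}$\\
free blocks&$N_*=\lfloor m^{48}/10\rfloor$&$m^4$
 &$z_0=0$, $\xi'=\psi_b(\xi)$; in $L_\free$\\
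\bottomrule
\end{tabular}
\end{center}
Here $j$ runs from $1$ to $J$, and the $\psi_b:E\to E$ are arbitrary linear
maps.  The free blocks serve only to produce many isomorphism classes.

The blocks whose definition involves $L_\beta$ form the \emph{bundle} $\beta$.
The remaining blocks in the table are called \emph{light}.  Let $\Lambda$ be
the weight of all light blocks.  For $I\subseteq\cB$, let $B_I$ be the weight
of the union of the bundles in $I$, and put $B=B_\cB$.

There are two kinds of switch.  We give all switches distinct \emph{labels}
$\iota_b\in E$; this is possible because there will be only $O(m^{47})$ of
them.

\smallskip
\noindent\emph{Stage switches.}  For $1\le j\le J$, stage $j$ has $N_j=m^{9+j}$
switches of type $\kappa_j$, where
\[
 \kappa_1=m^{15},\qquad \kappa_2=\dots=\kappa_J=2\kappa.
\]
When such a switch is \emph{off}, $W_b=V_{<j}$.  It can be turned \emph{on}
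with any setting $(I,\varphi)$, where $I\subseteq\cB$ and
$\varphi:E\to\F_p^\cT$ is linear.  Then $W_b$ is the direct sum of $V_{<j}$ and
the graph in $V_j$ defined by
\begin{equation}
 x_j'=\iota_bx_j,\qquad
 y_{j,\beta}=\begin{cases}0&(\beta\in I),\\x_j&(\beta\notin I),\end{cases}
 \qquad (w_{j,\tau})_\tau=\varphi(x_j).\label{eq:graph}
\end{equation}

\smallskip
\noindent\emph{Final switches.}  There are $p^{\gamma k_0+1}m^{15}$ final
switches of each of the types $\kappa,\kappa+1,\dots,\kappa+\gamma$.  When such
a switch is off, $W_b=0$.  It can be turned on with any integer setting
$r=\sum_{i<h}r_i2^i$, where $r_i\in\{0,1\}$.  Then $W_b$ is the line spanned by
the vector with
\begin{equation}
 z_0=1,\qquad \xi=\iota_b,\qquad \sigma_i=1-r_i\quad(0\le i<h),\label{eq:line}
\end{equation}
and all other coordinates zero.

\smallskip
Condition \eqref{eq:codim} holds in every state.  For blocks of type at least
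$m^4$ this follows from \eqref{eq:R}, and all other blocks have codimension at
most $p+1\le k_0$.  Two distinct final switches always have subspaces meeting
in $0$, so the group of the configuration is always perfect.

Let $P_j$ be the weight of the switches of stages $j+1,\dots,J$, so that
$P_J=1$.  Let $Q$ be the weight of the switches of stage $1$ together with the
final switches.  The weight of all blocks is then
\[
 \Pi=\Lambda BP_1Q.
\]
Put $\eta=p^{2m^{15}}/Q$.  Since $\lg Q=\gamma m^{25}+O(m^{19})$, we have
\begin{equation}
 p^{-2\gamma m^{25}}\le\eta\le p^{-m^{25}}.\label{eq:eta}
\end{equation}

\subsection{Choosing the remaining types}

\begin{lemma}[Real approximation]\label{lem:types}
The approximators and the types of the ballast blocks can be chosen so that
the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $R+\rho\sum_bk(b)=a$.  Thus $p^a$ is the exact power of $p$ dividing
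$|G|$, and $\log|G|=O(a)$.
\item $\eta\Pi\le\Phi^*-\Pi\le4\eta\Pi$.
\item $\lg\Lambda=O(m^{14})$ and $m^{52}\le\lg B=O(m^{52})$.
\item For every $x\in[0,\lg B]$ there is $I\subseteq\cB$ with
$x-O(m^4)\le\lg B_I\le x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega$ be the sum of $\omega_b$ over all blocks except the approximators
and ballast blocks.  Those of type at least $n$ number $m^{O(1)}$, and so
contribute $o(1)$.  There are at most $C_pp^{2k_0}$ blocks of type $k_0$ and at
most $C_p$ of each type between $k_0+1$ and $n-1$, where $C_p$ depends only on
$p$.  Hence $\Omega\le2C_pp^{-5k_0}+o(1)$.  We fix $k_0$ so large that
$2C_pp^{-5k_0}<\frac12\log\theta_-$.  Then
\[
 0<\log\theta-\Omega-2\eta\le\log\theta_+.
\]
Approximate this number from below by a sum of numbers $\omega_k$, choosing
greedily for $k=\ell,\ell+1,\dots,\gamma m^{25}$ in turn, and take one
approximator for each term.  By Lemma~\ref{lem:numerics}(i), each type is used
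$O(1)$ times.  The remainder is at most $p^{-7\gamma m^{25}}\le\eta/2$.  The
types of the approximators add up to $O(m^{50})$.

We need the sum of all types to be the integer
\[
 (a-R)/\rho=(2+1/\rho+o(1))m^{52}.
\]
The scale blocks contribute between $m^{52}/2-k_0$ and $m^{52}$, the free
blocks at most $m^{52}/10$, and all other blocks chosen so far $O(m^{51})$.
What remains lies between $0.8m^{52}$ and $1.7m^{52}$.  Divide it as evenly as
possible among the five ballast blocks.  Each then has type between $m^{52}/7$
and $0.4m^{52}$, and (i) follows from \eqref{eq:sdt}.

The ballast blocks contribute at most $\eta/2$ to $\sum_b\omega_b$.  Therefore
\[
 \log(\Phi^*/\Pi)=\log\theta-\sum_b\omega_b\in[\eta,3\eta],
\]
which gives (ii).

The types of the pins add up to $O(m^{14})$, those of the tuners to
$O(m^{10})$, and those of the other light blocks to $O(m^8)$.  This gives the
first part of (iii), and the second follows from the sizes found above.

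For (iv), first use only the bundles consisting of a scale block.  Their types
are successive doublings of a number less than $2m^4$.  So the corresponding
values $\lg B_I$ run from $0$ to at least $0.49\gamma m^{52}$ with gaps at most
$2\gamma m^4+1$.  Each of the seven other bundles has $\lg$-weight at most
$0.4\gamma m^{52}$.  Adjoining it replaces the set of values by the union of
that set and an overlapping translate, which creates no larger gap.
\end{proof}

All types are now fixed, and with them $|G|$, $\Pi$ and $\Phi^*$.  Fix also an
arbitrary choice of the maps $\psi_b$.  It remains to decide which congruence
blocks to flip and how to set the switches.

\section{The effect of the switches}\label{sec:switches}

In this section the congruence blocks are in an arbitrary fixed state.  Let
$\Phi_\off$ be the value of $\Phi$ when all switches are off.  For $C\le V$,
let $\Pi(C)$ be the weight of the blocks containing $C$ when all switches are
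off.  Say that a switch \emph{catches} $C$ if it contains $C$ in its current
state but would not contain $C$ when off.

\begin{lemma}[Additivity]\label{lem:additive}
In every state of the switches,
\begin{equation}
 \Phi=\Phi_\off+\sum_{b\ \mathrm{on}}f_b,\qquad\text{where}\quad
 f_b=t_b\sum_{C\ \mathrm{caught\ by}\ b}p^{-\dim C}\,\Pi(C).\label{eq:additive}
\end{equation}
The number $f_b$ does not depend on the states of the other switches, and
$p^Rf_b$ is an integer multiple of $t_b$.  Moreover,
\begin{equation}
 0\le\Phi_\off-\Pi\le p^{m^{15}}BP_1.\label{eq:offbound}
\end{equation}
\end{lemma}

\begin{proof}
No subspace $C$ is caught by two switches.  If $C$ is caught at stage $j$, then
$C\le V_{<j+1}$ and $C\not\le V_{<j}$, so $C$ determines $j$.  Two switches of
stage $j$ have subspaces meeting exactly in $V_{<j}$, since
$\iota_bx_j=\iota_{b'}x_j$ forces $x_j=0$.  A final switch catches only its own
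line.  These lines are distinct, and none lies in $V_{<J+1}$.

Thus the term of $C$ in \eqref{eq:Phi} is either unchanged from the state with
all switches off, or multiplied by $d_b=1+t_b$ for a single $b$.  This proves
\eqref{eq:additive} and the assertions about $f_b$.

The subspace $C=0$ contributes $\Pi$ to $\Phi_\off$.  When they are off, the
final switches and the switches of stage $1$ contain no other subspace.  Hence
$\Phi_\off-\Pi\le p^{R^2}\Lambda BP_1$, and \eqref{eq:offbound} follows from
\eqref{eq:R} and Lemma~\ref{lem:types}(iii).
\end{proof}

The next proposition is the heart of the proof.  The graph \eqref{eq:graph}
contains $n$ distinguished lines, and each of them will supply about $n$ digits
of $f_b$.

\begin{proposition}[One stage switch]\label{prop:oneswitch}
Let $b$ be a switch of stage $j$, and suppose that
\[
 t_bP_j\,p^{m^{15}}\le\Delta\le t_bP_jB.
\]
Then $b$ has a setting for which
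\[
 0\le\Delta-f_b\le p^{-m^6/2}\Delta.
\]
\end{proposition}

\begin{proof}
Write $d_\pin=d_{m^{11}}$.  Let $\Lambda_j$ be the weight of the light blocks
other than the pins and tuners of stage $j$.  For $I\subseteq\cB$ put
\[
 M=t_bP_j\Lambda_jB_I.
\]
The hypothesis and Lemma~\ref{lem:types}(iii) show that
$\lg\bigl(\Delta/(d_\pin t_bP_j\Lambda_j)\bigr)$ lies between $m^9$ and
$\lg B$.  By Lemma~\ref{lem:types}(iv), we may fix $I$ so that
\begin{equation}
 m^9\le\lg\frac{\Delta}{d_\pin M}\le2m^9.\label{eq:Ichoice}
\end{equation}

Consider a setting $(I,\varphi)$ and a subspace $C$ caught by $b$.  Its image
$X=x_j(C)$ is a nonzero subspace of $E$.  The blocks counted in $\Pi(C)$ are as
follows.
\begin{itemize}
\item The switches containing $C$ when off are exactly those of stages later
than $j$.
\item A block of the bundle $\beta$ can contain $C$ only if $\beta\in I$, by
\eqref{eq:graph} and because $X\ne0$.
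\item Exactly one pin of stage $j$ contains $C$ if $X$ is one of the lines
$\F_pe_i$, and none does otherwise.
\item The tuner $\tau$ of stage $j$ contains $C$ exactly when the coordinate
$\varphi_\tau$ vanishes on $X$.
\end{itemize}
Let $\Pi'(C)$ be $\Pi(C)$ with the pins and tuners of stage $j$ omitted, and
put
\[
 \mu(X)=t_b\sum_{\substack{C\ \mathrm{caught\ by}\ b\\x_j(C)=X}}
 p^{-\dim C}\,\Pi'(C).
\]
The first two observations give $t_b\Pi'(C)\le M$.  Equality holds when
$C\le V_j$, since such a $C$ lies in every light block counted by $\Lambda_j$
and in every block of every bundle in $I$.  The graph \eqref{eq:graph} contains
a line above each $\F_pe_i$.  Writing $\mu_i=\mu(\F_pe_i)$, we obtain
\begin{equation}
 \sum_X\mu(X)\le p^{R^2}M,\qquad M/p\le\mu_i\le p^{R^2}M.\label{eq:mu}
\end{equation}

The numbers $\mu(X)$ do not depend on $\varphi$.  To see this, apply the
automorphism of $V$ that adds $\varphi(x_j)$ to $(w_{j,\tau})_\tau$ and fixes
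all other coordinates.  It carries the subspace of the setting $(I,0)$ to that
of $(I,\varphi)$.  It preserves $x_j$, the space $V_{<j}$, and the subspace of
every block that can occur in $\Pi'$.

Let $T_i$ be the weight of the tuners $\tau$ of stage $j$ with
$\varphi_\tau(e_i)=0$.  The last two observations give
\begin{equation}
 f_b=d_\pin\sum_{i=1}^n\mu_iT_i+\mathcal E,\qquad
 0\le\mathcal E\le p^{R^2+O(m^{10})}M\le p^{-m^{11}}\Delta.\label{eq:fb}
\end{equation}
Here $\mathcal E$ collects the subspaces $X$ other than the lines $\F_pe_i$,
and the last inequality uses $\Delta\ge d_\pin M$.  The vectors $\varphi(e_i)$
are arbitrary.  So $T_1,\dots,T_n$ may be the weights of any $n$ sublists of
$\cT$.

Put $\Delta_0=\Delta$.  We choose $T_1,\dots,T_n$ successively so that
$\Delta_i=\Delta_{i-1}-d_\pin\mu_iT_i$ satisfies
\begin{equation}
 p^{-n}\Delta_{i-1}\le\Delta_i\le3p^{-n}\Delta_{i-1}.\label{eq:step}
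\end{equation}
Suppose that this has been done before step $i$.  Then
$p^{-m^6}\Delta\le\Delta_{i-1}\le\Delta$.  By \eqref{eq:R}, \eqref{eq:Ichoice}
and \eqref{eq:mu}, the number
\[
 x=\lg\frac{(1-p^{-n})\Delta_{i-1}}{d_\pin\mu_i}
\]
lies in $[m^7,m^{10}]$.  Lemma~\ref{lem:tuning} provides $T_i$ with
$(1-2p^{-n})p^x\le T_i\le p^x$, because $\log p<2$.  This gives
\eqref{eq:step}.

After $n$ steps we have
\[
 p^{-m^6}\Delta\le\Delta_n\le(3p^{-n})^n\Delta\le p^{-m^6/2}\Delta.
\]
By \eqref{eq:fb}, $\Delta-f_b=\Delta_n-\mathcal E$ and
$0\le\mathcal E\le\Delta_n$.  The proposition follows.
\end{proof}

The final switches are less efficient, but their effect is known exactly.

\begin{lemma}[The final switches]\label{lem:final}
Let $x$ be a multiple of $p^{p\kappa}$ with
$p^{m^5}\le x\le p^{2m^{15}+1}$.  Then some of the final switches can be turned
on so that their numbers $f_b$ add up to $x/p$.
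\end{lemma}

\begin{proof}
Consider the line spanned by \eqref{eq:line}.  When all switches are off, the
only blocks containing it are the scale blocks with $r_i=1$, since every other
subspace $W_b$ lies in $\{z_0=0\}$.  The setting $r$ therefore gives
\[
 f_b=\frac{t_bg_r}p,\qquad g_r=\prod_{i:\,r_i=1}d_{2^ik_0}.
\]
We have $g_0=1$ and $\gamma k_0r-1\le\lg g_r\le\gamma k_0r$.  Hence
$g_r<g_{r+1}\le p^{\gamma k_0+1}g_r$.  By the greedy algorithm, every
nonnegative integer less than $g_{m^{15}}$ is a sum of at most
$p^{\gamma k_0+1}m^{15}$ numbers $g_r$ with $r<m^{15}$.

By Lemma~\ref{lem:numerics}(ii), we may write
$x=\sum_{i=0}^\gamma\nu_it_{\kappa+i}$ with integers $\nu_i$.  Adjusting
$\nu_0$, we can arrange that $0\le\nu_i<t_\kappa$ for $i\ge1$.  Then
$\nu_0\ge0$ too, because $\lg t_{\kappa+i}=O(m^4)$ and $x\ge p^{m^5}$.  Each
$\nu_i$ is at most $x<g_{m^{15}}$.  Expand $\nu_i$ as a sum of numbers $g_r$,
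and use one switch of type $\kappa+i$ for each term.
\end{proof}

\section{The congruence condition}\label{sec:local}

Every switch changes $D(G)$ by a multiple of a large power of $p$.  The lowest
base-$p$ digits must therefore be made correct beforehand.

\begin{proposition}[Congruence correction]\label{prop:local}
There is a positive integer $c$ prime to $p$, depending only on $p,v,k_0$, with
the following property.  If $u\equiv c\pmod{p^\ell}$, then $\theta|G|$ is an
integer, and some of the congruence blocks can be flipped so that, with all
switches off,
\[
 D(G)\equiv\theta|G|\pmod{p^{p\kappa+R}}.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:types}(i) and \eqref{eq:sdt},
\[
 \theta|G|=\frac uv\,Y,\qquad Y=\prod_b\prod_{i=2}^p\bigl(p^{ik(b)}-1\bigr).
\]
Every type from $k_0$ to $2\kappa$ occurs.  One of these is a multiple of the
order of $p$ modulo $v$, so $v\mid Y$ and $\theta|G|$ is an integer.  A block
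of type at least $\ell$ contributes $(-1)^{p-1}=1$ to $Y$ modulo $p^\ell$.  The
blocks of type less than $\ell$ are tuners, scale blocks and congruence blocks,
and their number in each type does not depend on $a$ or $u$.  So $Y$ is
congruent modulo $p^\ell$ to a fixed unit.

Next use the first formula in \eqref{eq:Phi}.  Every $d_b$ is $1$ modulo
$p^{pk_0}$ and every $A_b$ is nonzero.  Counting the subspaces of $Z$ by
dimension, we get
\[
 D(G)\equiv\sum_{Z_0\le Z}|Z_0|
 =\sum_{i=0}^Rp^i\prod_{j=1}^i\frac{1-p^{R-j+1}}{1-p^j}
 \equiv\sum_{i=0}^{\ell-1}p^i\prod_{j=1}^i(1-p^j)^{-1}\pmod{p^\ell},
\]
as soon as $R\ge2\ell$.  This is also a fixed unit.  Hence there is a fixed
unit $c$ for which $u\equiv c$ implies $D(G)\equiv\theta|G|\pmod{p^\ell}$.

Now flip a congruence block $b$ with parameters $(k,i)$.  This replaces its
subspace $A=A_b$, of dimension $i$, by a subspace $A'\supset A$ of dimension
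$i+1$.  The change in $D(G)$ is
\[
 -t_k\sum_{\substack{A\le Z_0\le Z\\A'\not\le Z_0}}|Z_0|
 \prod_{\substack{b'\ne b\\A_{b'}\le Z_0}}d_{b'}
 \equiv-2p^{pk+i}\pmod{p^{pk+i+1}}.
\]
Indeed, the term $Z_0=A$ is congruent to $p^i$ modulo $p^{i+1}$, all other
terms are divisible by $p^{i+1}$, and $t_k$ is given by \eqref{eq:sdt}.  This
holds whatever the states of the other blocks.

The exponents $pk+i$ run through all integers from $\ell$ to $2p\kappa+p$, and
there are $p-1$ blocks for each.  Taking the exponents in increasing order, we
flip between $0$ and $p-1$ blocks to correct each successive digit of $D(G)$.
Since $R\le\kappa$, this reaches the modulus $p^{p\kappa+R}$.
\end{proof}

\section{Reaching the target and counting groups}\label{sec:target}

We can now prove Theorem~\ref{thm:oneprime}.  Let $c$ be as in
Proposition~\ref{prop:local}, and flip the congruence blocks as described
there.  Put
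\[
 \Theta_j=t_{\kappa_j}P_jB\quad(1\le j\le J),\qquad
 \Theta_{J+1}=t_{\kappa_J}p^{m^{15}}.
\]
We have $\lg t_{\kappa_j}=O(m^{15})$ and $\lg(P_j/P_{j+1})=O(m^{14+j})$ for
$j<J$, while $m^{52}\le\lg B=O(m^{52})$.  Since $14+J=52$, it follows that
\begin{equation}
 \Theta_{j+1}\ge t_{\kappa_j}P_j\,p^{m^{15}},\qquad
 \lg(\Theta_j/\Theta_{j+1})\le O(m^{14+j})\qquad(1\le j\le J).
 \label{eq:overlap}
\end{equation}

Start with all switches off, and follow the quantity
\[
 \Delta=\Phi^*-\Phi-p^{m^5}
\]
as they are turned on.  The reserve $p^{m^5}$ is kept for the last step.  We
have $\eta\Pi=p^{2m^{15}}\Lambda BP_1$, with $1\le\Lambda\le p^{m^{15}}$.  By
Lemma~\ref{lem:types}(ii) and \eqref{eq:offbound}, the initial value of
$\Delta$ therefore satisfies
\[
 0\le\Delta\le4p^{3m^{15}}BP_1\le t_{\kappa_1}P_1B=\Theta_1.
\]

Suppose that $0\le\Delta\le\Theta_j$ and that no switch of stage $j$ has yet
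been used.  As long as $\Delta>\Theta_{j+1}$, the first inequality in
\eqref{eq:overlap} lets us apply Proposition~\ref{prop:oneswitch} to an unused
switch of stage $j$.  By Lemma~\ref{lem:additive}, turning it on replaces
$\Delta$ by a number in $[0,\,p^{-m^6/2}\Delta]$.  The second inequality in
\eqref{eq:overlap} shows that $O(m^{8+j})$ such steps bring $\Delta$ into
$[0,\Theta_{j+1}]$.  There are $N_j=m^{9+j}$ switches available, which is
enough.

After stage $J$ we have $0\le\Delta\le\Theta_{J+1}$, and so
\[
 p^{m^5}\le\Phi^*-\Phi\le p^{2m^{15}}.
\]
Each stage switch has changed $D(G)=p^R\Phi$ by a multiple of $t_{\kappa_j}$,
hence by a multiple of $p^{2p\kappa}$.  The congruence of
Proposition~\ref{prop:local} therefore still holds.  It shows that
\[
 x=p(\Phi^*-\Phi)=\frac{\theta|G|-D(G)}{p^{R-1}}
\]
is an integer divisible by $p^{p\kappa}$.  Set the final switches according to
Lemma~\ref{lem:final}.  By Lemma~\ref{lem:additive} we now have $\Phi=\Phi^*$,
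that is, $\delta(G)=\theta$.  The group $G$ is perfect, has the required
composition factors, and satisfies $\log|G|=O(a)$.

It remains to count.  The construction succeeds for each of the $p^{n^2N_*}$
choices of the maps $\psi_b$; select one resulting configuration for each
choice.  Every configuration has at most $a$ blocks, and the subspace of a free
block determines its map $\psi_b$.  Fix one of the configurations.  If another
has an isomorphic group, then Proposition~\ref{prop:formula} gives an element
of $\GL(V)$ that carries each of its $N_*$ free subspaces to one of the at most
$a$ subspaces of the fixed configuration.  So each isomorphism class arises
from at most $p^{R^2}a^{N_*}$ choices.  The number of classes is at least
\[
 p^{N_*(m^6-\lg a)-m^8}\ge p^{m^{54}/20}.
\]
Since $m^{54}\asymp a^{27/26}$, Theorem~\ref{thm:oneprime} is proved.\qed

\section{Combining two primes and proof of the main theorem}
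\label{sec:twoprimes}

Write $\theta=3^i5^ju_0/v_0$, where $i,j\in\Z$ and $u_0,v_0$ are positive
integers prime to $15$.  For large integers $a_3,a_5$ put
\[
 \theta_3=\frac{5^{a_5+j}u_0}{3^{a_3}},\qquad
 \theta_5=\frac{3^{a_3+i}}{v_05^{a_5}},
\]
so that $\theta_3\theta_5=\theta$.  Apply Theorem~\ref{thm:oneprime} on the
interval $[\theta^{1/3},\theta^{2/3}]$, once with $(p,v)=(3,1)$ and once with
$(p,v)=(5,v_0)$.  Its congruence hypotheses take the form
\begin{equation}
 5^{a_5+j}u_0\equiv c'\pmod{3^{\ell'}},\qquad
 3^{a_3+i}\equiv c''\pmod{5^{\ell''}},\label{eq:twocong}
\end{equation}
with fixed exponents $\ell',\ell''$ and fixed units $c',c''$.

The number $5$ is a primitive root modulo $9$, and $3$ is a primitive root
modulo $25$.  Hence they are primitive roots modulo all powers of $3$ and of
$5$, respectively.  So \eqref{eq:twocong} holds whenever $a_3$ and $a_5$ lie in
suitable fixed residue classes, to moduli $M_3$ and $M_5$ say.

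We also need $\theta_3\in[\theta^{1/3},\theta^{2/3}]$; the same then holds for
$\theta_5$.  Now
\[
 \log\theta_3=a_5\log5-a_3\log3+\text{constant},
\]
and $M_3\log3/(M_5\log5)$ is irrational.  An irrational rotation of the circle
visits any interval with bounded gaps.  Therefore the values of $a_3$ in its
class for which a suitable $a_5$ exists have bounded gaps, and for these
$a_5\asymp a_3$.

For each such pair with $a_3$ large, Theorem~\ref{thm:oneprime} provides at
least $\exp(c_1a_3^{27/26})$ nonisomorphic perfect groups $G_3$ with
$\delta(G_3)=\theta_3$, and a perfect group $G_5$ with $\delta(G_5)=\theta_5$.
All these groups have order $\exp(O(a_3))$.

The groups $G_3$ and $G_5$ have no composition factor in common.  Indeed,
$\SL_5(5^k)$ contains an elementary abelian subgroup of order $16$, whereas
$\SL_3(3^{k'})$ does not, since commuting involutions are simultaneously
diagonalizable.  By \eqref{eq:mult}, the perfect group $G=G_3\times G_5$
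satisfies
\[
 \delta(G)=\theta_3\theta_5=\theta.
\]
With $G_5$ fixed, nonisomorphic groups $G_3$ give nonisomorphic products, by
the Krull--Remak--Schmidt theorem.  Given a large $x$, the bounded gaps allow
us to choose $a_3\asymp\log x$ with $|G|\le x$.  This yields at least
$\exp(c_\theta(\log x)^{27/26})$ groups, and Theorem~\ref{thm:main}
follows.\qed

\section{Conclusion}

For each rational $\theta>1$, the equation $D(G)=\theta|G|$ has more solutions
of order at most $x$ than any fixed power of $x$, once $x$ is large.  The case
$\theta=2$ is Leinster's conjecture.  The cases $\theta=3,4,\dots$ give
infinitely many group analogues of multiply perfect numbers of every
multiplicity.

What groups offer, and integers do not, is a way of changing the divisor sum
while keeping the order fixed.  Our blocks exploit this through their simple
quotients $\SL_p(p^k)$, which allow many copies of one block to be used at
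little cost to $\delta$.  The resulting groups are nonsolvable and have even
order.  The method as given does not decide whether there are infinitely many
solvable Leinster groups, or infinitely many of odd order, and it says nothing
about perfect numbers themselves.

\appendix

\section{The numerical properties of the blocks}\label{app:algebra}

Here we prove Lemma~\ref{lem:numerics}.  As before, $q=p^k$.

\subsection{Sizes}

Since $\rho+2+3+\dots+p=\gamma$ and $\gamma-2p=p^2-1\ge8$, the formulas
\eqref{eq:sdt} give
\[
 s_k=q^\gamma\bigl(1-q^{-2}+O(q^{-3})\bigr),\qquad
 \frac{d_k}{s_k}=1+(1+o(1))\,q^{1-p^2}
\]
as $k\to\infty$.  Consequently
\[
 \varepsilon_k=\frac{1+o(1)}{\log p}\,q^{-2},\qquad
 \omega_k=(1+o(1))\,q^{1-p^2}.
\]
Part (i) follows, because $1<\log p<2$.

\subsection{The greatest common divisor}

We have $t_k=q^pF(q)$, where
\[
 F(x)=2+x^p+x^{\rho-p}\prod_{i=2}^p(x^i-1).
\]
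This polynomial is monic of degree $\gamma-p$, and
\[
 F(0)=2,\qquad F(1)=3,\qquad F(-1)=1.
\]
The first value shows that the power of $p$ in the greatest common divisor is
exactly $p^{p\kappa}$.

Suppose that a prime $r\ne p$ divides $F(p^{\kappa+i})$ for all
$0\le i\le\gamma$.  Since $F$ has fewer than $\gamma$ roots modulo $r$, two of
the numbers $p^{\kappa+i}$ are congruent modulo $r$.  So the order of $p$
modulo $r$ is at most $\gamma$, and it divides $\kappa$.  Thus
$p^\kappa\equiv1\pmod r$ and $r\mid F(1)=3$, which forces $r=3$ and $p=5$.  But
then
\[
 F(5^{\kappa+1})\equiv F(-1)=1\pmod3,
\]
a contradiction.  This proves part (ii).\qed

\end{document}
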